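\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\wh}{\widehat}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\diag}{\operatorname{diag}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\title{Spectra of Cayley graphs of spinal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the spectra of the standard Cayley graphs of the classical groups of tree automorphisms whose Schreier graphs have totally disconnected spectrum. The adjacency spectrum is $[-2,4]$ for the Fabrykowski--Gupta group and for the Gupta--Sidki $3$-group, and it is $[-3,3]$ for the Hanoi Towers group on three pegs. For the spinal groups of degree $d\geq 3$ considered by Grigorchuk, Nagnibeda and P\'erez it is an explicit union of at most two intervals. For every GGS group of odd prime degree we compute the spectrum with arbitrary symmetric real weights on the two generating subgroups. For spinal groups, the proof twists the wreath recursion by characters and counts negative eigenvalues modulo $d$.
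\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and motivation}

The spectrum of a Cayley graph has been studied since Kesten's work on amenability, but it has been computed for few infinite groups, and little is known about its possible shapes. It can have infinitely many gaps \cite{GSim}. A well-known question asks whether it can be a Cantor set; see \cite{BG,DG,GNP} for background.

Much of the interest in this question comes from groups acting on rooted trees. Bartholdi and Grigorchuk \cite{BG} computed the spectra of the Schreier graphs of three groups acting on the boundary of the ternary tree: the Fabrykowski--Gupta group, the Gupta--Sidki group, and a third group which now bears their names. These spectra are totally disconnected, and are described by quadratic Julia sets. Grigorchuk and \v{S}uni\'c \cite{GSun} found the same behaviour for the Hanoi Towers group on three pegs. Grigorchuk, Nagnibeda and P\'erez \cite{GNP} found it for an uncountable family of spinal groups acting on the $d$-ary tree, for each $d\geq3$.

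All these groups are amenable, so the spectrum of the Cayley graph contains that of the Schreier graph. On the binary tree the two are equal, and consist of two intervals. This was proved by Dudko and Grigorchuk \cite{DG} for the Grigorchuk groups, and was extended to binary spinal groups in \cite{GNP}. For $d\geq3$, where equality would have produced a Cayley graph with totally disconnected spectrum, the spectrum of the Cayley graph has, to our knowledge, remained undetermined.

We determine it here for all the groups just mentioned. A spinal group is generated by a cyclic group $A$ of order $d$ and a finite abelian group $B$. We show that, for the groups of \cite{GNP} with $d\geq3$ and for all spinal groups of odd prime degree (in the sense of Definition \ref{def-spinal}), the Cayley graph with respect to $(A\cup B)\setminus\{1\}$ has adjacency spectrum
\[
[-2,\,d-2]\ \cup\ [\,|B|-2,\ |B|+d-2\,].
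\]
This is the largest spectrum allowed by the free product $A*B$. In particular, the three ternary groups of \cite{BG} have spectrum $[-2,4]$. For GGS groups we obtain the corresponding statement for all symmetric real weights on $A\cup B$, and for the Hanoi Towers group we obtain $[-3,3]$. Thus none of these Cayley graphs has Cantor spectrum. We do not treat arbitrary generating sets, and we do not answer the question about Cantor spectrum for general groups.

Our starting point is the matrix form of the wreath recursion, as used in \cite{BG}. We twist it by characters of $B$, and apply it along the cylinder sets which shrink to one point of the boundary, the end of the spine. This replaces the operator by a sequence of matrices in which $B$ occurs in a single diagonal entry. At a spectral gap, the corresponding entry of the resolvent becomes asymptotically independent of the character by which $A$ acts. We choose the twists so that it does not. In prime degree, the existence of such twists follows from the orbit-counting argument which Rivest and Vuillemin \cite{RV} introduced to study the query complexity of Boolean functions.

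The sections are arranged as follows. Section \ref{sec-prelim} recalls what we need about group $C^*$-algebras and spinal groups. Section \ref{sec-main} introduces the twisted recursions and proves the inductive step (Proposition \ref{prop-step}), which is illustrated with the Gupta--Sidki group in Subsection \ref{subsec-example}. In Section \ref{sec-spectrum} we compute the spectra for spinal groups (Theorem \ref{thm-main}, Corollaries \ref{cor-standard} and \ref{cor-GGS}). The Hanoi Towers group admits a shorter, separate argument, given in Section \ref{sec-Hanoi} (Theorem \ref{thm-Hanoi}).

\section{Background and preliminaries}\label{sec-prelim}

In this section we fix our notation and state the known results that will be used.

\subsection{Spectra and group algebras}

Let $G$ be a discrete group, and let $C^*(G)$ be its full $C^*$-algebra. Every homomorphism from $G$ to the unitary group of a unital $C^*$-algebra extends to a unital $*$-homomorphism on $C^*(G)$. For $h\in\C[G]$, we write $\spec(h)$ for the spectrum of $h$ in $C^*(G)$. If $G$ is amenable, the left regular representation is faithful on $C^*(G)$ \cite{Hul}, so $\spec(h)$ is also the spectrum of $h$ acting on $\ell^2(G)$. The \emph{spectrum of the Cayley graph} of $G$ with respect to a finite symmetric generating set $S$ is the spectrum of $\sum_{s\in S}s$ on $\ell^2(G)$.

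For a finite abelian group $A$, we denote its character group by $\wh A$ and put $p_A=|A|^{-1}\sum_{g\in A}g$. If $\alpha=\sum_g\alpha_gg\in\C[A]$ and $\chi\in\wh A$, we write $\alpha(\chi)=\sum_g\alpha_g\chi(g)$. The same notation is applied entrywise to matrices over $\C[A]$. Note that $p_A(\chi)$ is $1$ for the trivial character and $0$ otherwise.

The number of negative eigenvalues of a Hermitian matrix $M$, counted with multiplicity, is denoted by $\nu(M)$. Let $M'=M+ce_{oo}$, where $c>0$ and $e_{oo}$ is a diagonal matrix unit. By the min-max principle,
\begin{equation}\label{eq-interlace}
\nu(M)-\nu(M')\in\{0,1\}.
\end{equation}
If $M$ and $M'$ are invertible, then Cramer's rule gives
\begin{equation}\label{eq-det}
\frac{\det M'}{\det M}=1+c\,(M^{-1})_{oo},\qquad
\frac{\det M}{\det M'}=1-c\,(M'^{-1})_{oo},
\end{equation}
and both quotients have sign $(-1)^{\nu(M)-\nu(M')}$.

\subsection{Spinal groups}

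Fix $d\geq3$ and let $X=\Z/d\Z$. The set $X^*$ of finite words over $X$ is a rooted tree. The \emph{section} $g|_v$ of an automorphism $g$ at $v\in X^*$ is defined by $g(vw)=g(v)\,g|_v(w)$, and it satisfies
\begin{equation}\label{eq-sections}
(gh)|_v=g|_{h(v)}\,h|_v .
\end{equation}
Let $A=\langle a\rangle$ be the cyclic group of order $d$ given by $a(xw)=(x+1)w$. We use the following class of spinal groups; see \cite{BGS} for the general theory.

\begin{definition}\label{def-spinal}
Let $B$ be a finite abelian group. For $n\geq0$ and $x\in X\setminus\{0\}$, let $\omega_{n,x}\colon B\to A$ be a homomorphism which is either trivial or surjective. In the second case we call the letter $x$ \emph{active} at level $n$. Assume that:
\begin{enumerate}[a)]
\item every level has an active letter;
\item for every $k\geq0$, the intersection of the kernels of all $\omega_{n,x}$ with $n\geq k$ is trivial.
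\end{enumerate}
For $b\in B$, define automorphisms $b_n$ of $X^*$ by
\[
b_n(0w)=0\,b_{n+1}(w),\qquad b_n(xw)=x\,\omega_{n,x}(b)(w)\quad(x\neq0).
\]
Let $G_n$ be the group generated by $A$ and $\{b_n\mid b\in B\}$. We call $G=G_0$ a \emph{spinal group of degree $d$}.
\end{definition}

By b), the homomorphism $b\mapsto b_n$ is injective, and we use it to regard $B$ as a subgroup of each $G_n$. By a), we have $|B|\geq d$.

Up to a cyclic relabelling of $X$, the groups of \cite{GNP} are those for which $B=(\Z/d\Z)^m$ and $1$ is the only active letter at every level. The \emph{GGS groups} are those for which $d=p$ is an odd prime, $B=\langle b\rangle$ has order $p$, and $\omega_{n,x}(b)=a^{k_x}$ for a fixed nonzero vector $(k_1,\dots,k_{p-1})$ over $\Z/p\Z$. For $p=3$, the vectors $(1,0)$, $(1,1)$ and $(1,-1)$ give the Fabrykowski--Gupta, Bartholdi--Grigorchuk and Gupta--Sidki groups, respectively.

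The next lemma is standard (cf.\ \cite{BGS}). We give the argument in our setting.

\begin{lemma}\label{lem-contract}
Let $n\geq0$.
\begin{enumerate}[(i)]
\item If $g\in G_n$, then for all sufficiently large $k$ and all $v\in X^k$, the section $g|_v\in G_{n+k}$ belongs to $A\cup B$.
\item There is a homomorphism $\varepsilon\colon G_n\to B$ which is trivial on $A$ and is the identity on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=A*B$, acting on $X$ through its retraction onto $A$. The formulas in Definition \ref{def-spinal} define a homomorphism $F\to F^X\rtimes A$. This gives formal sections $w|_x\in F$ of each $w\in F$, which satisfy \eqref{eq-sections}. Iterating with the data of levels $n,n+1,\dots$, we get $w|_v\in F$ for all $v\in X^*$. If $w$ represents $g\in G_n$, then $w|_v$ represents $g|_v$.

(i) A reduced word with $\ell$ syllables has at most $(\ell+1)/2$ syllables in $B$. Each of them contributes one factor from $A\cup B$ to $w|_x$, and the syllables in $A$ contribute nothing. So $w|_x$ has at most $(\ell+1)/2$ syllables. It follows that all sufficiently deep formal sections of $w$ lie in $A\cup B$.

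(ii) Let $\varepsilon\colon F\to B$ be the retraction which kills $A$. As $B$ is abelian, $w\mapsto\prod_{x\in X}\varepsilon(w|_x)$ is a homomorphism, and it agrees with $\varepsilon$ on $A\cup B$. Hence $\varepsilon(w)=\prod_{v\in X^k}\varepsilon(w|_v)$ for every $k$. Suppose that $w$ represents $1\in G_n$. For large $k$, each $w|_v$ lies in $A\cup B$ and represents $1\in G_{n+k}$, so it is trivial in $F$. Thus $\varepsilon(w)=1$, and $\varepsilon$ descends to $G_n$.
\end{proof}

The action on the first level gives a retraction $G_n\to A$ which kills $B$. Together with Lemma \ref{lem-contract}(ii), this shows that for all $\chi\in\wh A$ and $\psi\in\wh B$ there is a character of $G_n$ which restricts to $\chi$ on $A$ and to $\psi$ on $B$. We denote it by $(\chi,\psi)$.

An automorphism $g$ of $X^*$ is \emph{bounded} if the number of $v\in X^k$ with $g|_v\neq1$ is bounded independently of $k$. Bounded automorphisms form a group. Juschenko, Nekrashevych and de la Salle \cite{JNS} proved that a group of bounded automorphisms is amenable if its group of germs at each point of the boundary is amenable. The generators of a spinal group are bounded, and by Lemma \ref{lem-contract}(i) each group of germs has at most $|A|+|B|$ elements. Therefore spinal groups are amenable (see also \cite{Bri}).

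\section{The main construction}\label{sec-main}

Throughout this section and the next one, $G$ is a spinal group of degree $d\geq3$. We denote by $L$ the permutation representation of $A$ on $\C^X$. It is the regular representation of $A$, so
\begin{equation}\label{eq-L}
L(g)=\sum_{\chi\in\wh A}\chi(g)P_\chi\qquad(g\in A),
\end{equation}
where the $P_\chi$ are mutually orthogonal projections of rank one. Each $P_\chi$ is conjugate, by a diagonal unitary matrix, to the matrix with all entries equal to $1/d$.

We first show that the wreath recursion can be twisted by a different character of $B$ at each letter.

\begin{lemma}\label{lem-twist}
Let $n\geq0$ and $\Psi=(\Psi_x)_{x\in X}\in\wh B^X$. There is a unital $*$-homomorphism
\[
\rho_\Psi\colon C^*(G_n)\longrightarrow M_X\big(C^*(G_{n+1})\big)
\]
such that $\rho_\Psi(a)=L(a)$ and
\[
\rho_\Psi(b)=\Psi_0(b)\,b\,e_{00}+\sum_{x\neq0}\Psi_x(b)\,\omega_{n,x}(b)\,e_{xx}\qquad(b\in B).
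\]
For every $g\in G_n$ there are scalars $\theta(g,x)$ of modulus one such that
\begin{equation}\label{eq-monomial}
\rho_\Psi(g)=\sum_{x\in X}\theta(g,x)\,g|_x\,e_{g(x),x}.
\end{equation}
\end{lemma}

\begin{proof}
Using the homomorphism $\varepsilon\colon G_{n+1}\to B$ of Lemma \ref{lem-contract}, put
\[
\theta(g,x)=\prod_{y\in X}\Psi_y\big(\varepsilon(g|_{x-y})\big).
\]
Every $h\in G_n$ acts on $X$ as a translation, so $h(x-y)=h(x)-y$. By \eqref{eq-sections} we obtain $\theta(gh,x)=\theta(g,h(x))\,\theta(h,x)$. Consequently \eqref{eq-monomial} defines a homomorphism from $G_n$ to the unitary group of $M_X(C^*(G_{n+1}))$, which extends to $C^*(G_n)$.

All sections of $a$ at letters are trivial, so $\theta(a,x)=1$. For $b\in B$, the element $\varepsilon(b|_{x-y})$ equals $b$ if $y=x$ and is trivial otherwise, so $\theta(b,x)=\Psi_x(b)$.
\end{proof}

For a finite set $I$, we also write $\rho_\Psi$ for the entrywise extension
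\[
M_I\big(C^*(G_n)\big)\longrightarrow M_{I\times X}\big(C^*(G_{n+1})\big).
\]
The operators to which we will apply these maps are the following.

\begin{hypothesis}\label{hyp}
The elements $\alpha\in\C[A]$ and $\beta\in\C[B]$ are self-adjoint, and one of the following conditions holds:
\begin{enumerate}[label=(H\arabic*)]
\item $d$ is prime and $\beta\in\R1+\R p_B$;
\item $d$ is prime, $|B|=d$, and $\beta$ has real coefficients;
\item every level has exactly one active letter, $\alpha\in\R1+\R p_A$ and $\beta\in\R1+\R p_B$.
\end{enumerate}
\end{hypothesis}

\subsection{Mixed pencils}

In this subsection we assume Hypothesis \ref{hyp}, and we fix two characters $\psi^-,\psi^+\in\wh B$ with $\beta(\psi^-)<\beta(\psi^+)$.

\begin{definition}\label{def-pencil}
Let $I$ be a finite set with a base point $o$. A \emph{pencil of level $n$} is a matrix
\[
H=K+\beta\,e_{oo}\in M_I(\C[G_n]),
\]
where $K\in M_I(\C[A])$ is self-adjoint. Its image under the character $(\chi,\psi)$ is the Hermitian matrix $H(\chi,\psi)=K(\chi)+\beta(\psi)e_{oo}$. The \emph{jump} of $H$ at $\chi\in\wh A$ is
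\[
j_H(\chi)=\nu\big(H(\chi,\psi^-)\big)-\nu\big(H(\chi,\psi^+)\big),
\]
which is $0$ or $1$ by \eqref{eq-interlace}. We say that $H$ is \emph{mixed} if $j_H$ takes both values. We say that $H$ is \emph{radial} if $K(\chi)$ is the same matrix for all $\chi\in\wh A$, with at most one exception.
\end{definition}

Let $H$ be a pencil of level $n$. For $\Psi\in\wh B^X$, consider the Hermitian operator
\begin{equation}\label{eq-HPsi}
H[\Psi]=\sum_{\chi\in\wh A}K(\chi)\otimes P_\chi+e_{oo}\otimes\diag\big(\beta(\Psi_x)\big)_{x\in X}
\end{equation}
on $\C^I\otimes\C^X$, and put $N(\Psi)=\nu(H[\Psi])$. We will write $\Psi=(\Psi_0,\Phi)$ with $\Phi\in\wh B^{X\setminus\{0\}}$, and we set
\[
J(\Phi)=N(\psi^-,\Phi)-N(\psi^+,\Phi).
\]
Observe that $J(\Phi)$ depends only on the numbers $\beta(\Phi_x)$. The group $\wh A$ acts on $\wh B^{X\setminus\{0\}}$ by
\[
(\chi\cdot\Phi)_x=\Phi_x\,(\chi\circ\omega_{n,x}).
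\]

\begin{lemma}\label{lem-new}
For $\Phi\in\wh B^{X\setminus\{0\}}$, the matrix $H_\Phi=\rho_{(1,\Phi)}(H)$ is a pencil of level $n+1$, with index set $I\times X$ and base point $(o,0)$. Its jump is
\[
j_{H_\Phi}(\chi)=J(\chi\cdot\Phi).
\]
If \textup{(H3)} holds, then $H_\Phi$ is radial.
\end{lemma}

\begin{proof}
Write $\beta=\sum_b\beta_bb$. For $x\neq0$, put $\gamma_x=\sum_b\beta_b\Phi_x(b)\,\omega_{n,x}(b)\in\C[A]$. By Lemma \ref{lem-twist} and \eqref{eq-L}, we have $H_\Phi=K'+\beta\,(e_{oo}\otimes e_{00})$, where
\[
K'=\sum_{\eta\in\wh A}K(\eta)\otimes P_\eta+\sum_{x\neq0}\gamma_x\,(e_{oo}\otimes e_{xx}).
\]
This is a self-adjoint matrix over $\C[A]$, so $H_\Phi$ is a pencil. Since $\gamma_x(\chi)=\beta((\chi\cdot\Phi)_x)$, we have $H_\Phi(\chi,\psi)=H[(\psi,\chi\cdot\Phi)]$, which gives the formula for the jump.

Assume (H3), and let $r$ be the active letter at level $n$. Then $K'(\chi)$ depends only on whether $\Phi_r\,(\chi\circ\omega_{n,r})$ is trivial. As $\omega_{n,r}$ is surjective, this character is trivial for at most one $\chi$.
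\end{proof}

The next lemma contains the counting argument.

\begin{lemma}\label{lem-count}
Let $H$ be a mixed pencil. Suppose that $d$ is prime or that $H$ is radial. Then, for every $r\in X\setminus\{0\}$, there are $\Phi$ and $\Phi'$ which differ only in the coordinate $r$ and satisfy $J(\Phi)\neq J(\Phi')$.
\end{lemma}

\begin{proof}
For $T\subseteq X$, let $N_T$ be the value of $N$ at the tuple which equals $\psi^+$ on $T$ and $\psi^-$ outside $T$. For $T\subseteq X\setminus\{0\}$ define $J_T$ in the same way, so that $J_T=N_T-N_{T\cup\{0\}}$.

If $\Psi$ is constant with value $\psi$, then \eqref{eq-HPsi} equals $\sum_\chi H(\chi,\psi)\otimes P_\chi$. Since $H$ is mixed, it follows that
\begin{equation}\label{eq-total}
N_\emptyset-N_X=\sum_{\chi\in\wh A}j_H(\chi)\in\{1,\dots,d-1\}.
\end{equation}
Assume, towards a contradiction, that $J$ does not depend on the coordinate $r$.

Suppose first that $d$ is prime, and consider
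\[
Q=\sum_{T\subseteq X}(-1)^{|T|}N_T=\sum_{T\subseteq X\setminus\{0\}}(-1)^{|T|}J_T .
\]
In the second sum, the terms indexed by $T$ and $T\cup\{r\}$ cancel whenever $r\notin T$. Thus $Q=0$. On the other hand, $1\otimes L(a)$ commutes with the first summand of \eqref{eq-HPsi}, and conjugation by it permutes cyclically the diagonal entries of the second. So $N_T$ is invariant under translations of $T$. Since $d$ is prime, every subset other than $\emptyset$ and $X$ has exactly $d$ translates. As $d$ is odd, we get $Q\equiv N_\emptyset-N_X\pmod d$. This contradicts \eqref{eq-total}.

Suppose now that $H$ is radial. The first summand of \eqref{eq-HPsi} then has the form $K_1\otimes1+K_2\otimes P_{\chi_0}$. After conjugating by a diagonal unitary on $\C^X$, which leaves the second summand unchanged, we may assume that all entries of $P_{\chi_0}$ are equal. Hence $N$ is invariant under all permutations of $X$. It follows that $J$ depends on none of its coordinates, so it is a constant $J_0$. By symmetry again, $N_T-N_{T\cup\{x\}}=J_0$ whenever $x\notin T$. Therefore $N_\emptyset-N_X=dJ_0$, which contradicts \eqref{eq-total}.
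\end{proof}

We can now pass from one level to the next.

\begin{proposition}\label{prop-step}
Let $H$ be a mixed pencil of level $n$, and assume that $H$ is radial if $d$ is not prime. Then there exists $\Phi\in\wh B^{X\setminus\{0\}}$ such that $H_\Phi$ is a mixed pencil of level $n+1$. Moreover, $H_\Phi$ is radial if $d$ is not prime.
\end{proposition}

\begin{proof}
If $d$ is not prime then (H3) holds, so the last assertion follows from Lemma \ref{lem-new}.

Let $r$ be an active letter at level $n$, and write $\tilde\chi=\chi\circ\omega_{n,r}$. The homomorphism $\chi\mapsto\tilde\chi$ from $\wh A$ to $\wh B$ is injective. We claim that for all $\psi,\psi'\in\wh B$ there is $\chi\in\wh A$ such that
\begin{equation}\label{eq-equalize}
\beta(\psi\tilde\chi)=\beta(\psi'\tilde\chi).
\end{equation}
Under (H1) or (H3), $\beta$ takes the same value at all nontrivial characters. At most two choices of $\chi$ make $\psi\tilde\chi$ or $\psi'\tilde\chi$ trivial, and $|\wh A|=d\geq3$, so the claim holds. Under (H2), the map $\chi\mapsto\tilde\chi$ is an isomorphism of groups of odd order. We may thus choose $\chi$ with $\tilde\chi^2=(\psi\psi')^{-1}$, so that $\psi\tilde\chi$ and $\psi'\tilde\chi$ are mutually inverse. Since $\beta$ is self-adjoint and has real coefficients, we have $\beta_b=\beta_{b^{-1}}$ for all $b$. This gives \eqref{eq-equalize}, and the claim is proved.

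By Lemma \ref{lem-count} there are $\Phi$ and $\Phi'$, differing only in the coordinate $r$, with $J(\Phi)\neq J(\Phi')$. Apply the claim to $\Phi_r$ and $\Phi'_r$. For the resulting $\chi$, we have $\beta((\chi\cdot\Phi)_x)=\beta((\chi\cdot\Phi')_x)$ for every $x\neq0$, and so $J(\chi\cdot\Phi)=J(\chi\cdot\Phi')$. Consequently
\[
J(\chi\cdot\Phi)\neq J(\Phi)\qquad\text{or}\qquad J(\chi\cdot\Phi')\neq J(\Phi').
\]
By Lemma \ref{lem-new}, one of $H_\Phi$ and $H_{\Phi'}$ has different jumps at $\chi$ and at the trivial character. That pencil is mixed.
\end{proof}

\subsection{Example: the Gupta--Sidki group}\label{subsec-example}

Let $G=\langle a,b\rangle$ be the Gupta--Sidki $3$-group, and take $\alpha=a+a^{-1}$ and $\beta=b+b^{-1}$. Both take the value $2$ at the trivial character and $-1$ at the others. Let $\psi^+$ be trivial and $\psi^-$ nontrivial. The $1\times1$ pencil $H=(\alpha-2)+\beta$ has jump $1$ at the trivial character and jump $0$ at the other two, so it is mixed.

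The eigenvalues of $H[\Psi]+2$ depend only on the number $k$ of trivial coordinates of $\Psi$:
\[
\begin{array}{c|cccc}
k&0&1&2&3\\ \hline
\text{eigenvalues of }H[\Psi]+2&-2,\,-2,\,1&-2,\ 1\pm\sqrt3&1,\ 1\pm\sqrt6&1,\,1,\,4\\
N(\Psi)&3&2&2&2
\end{array}
\]
The alternating sum in Lemma \ref{lem-count} is $Q=3-6+6-2=1$. We have $J(\Phi)=1$ exactly when both coordinates of $\Phi$ are nontrivial. For $\Phi=(1,1)$, the pencil $H_\Phi$ therefore has jump $0$ at the trivial character and jump $1$ at the other two, and it is again mixed.

\section{The spectrum of \texorpdfstring{$\alpha+\beta$}{alpha + beta}}\label{sec-spectrum}

Given self-adjoint elements $\alpha\in\C[A]$ and $\beta\in\C[B]$, let $\Sigma(\alpha,\beta)$ be the set of $\lambda\in\R$ for which there are $\chi_1,\chi_2\in\wh A$ and $\psi_1,\psi_2\in\wh B$ such that
\begin{equation}\label{eq-quartic}
\prod_{i,k\in\{1,2\}}\big(\alpha(\chi_i)+\beta(\psi_k)-\lambda\big)\leq0 .
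\end{equation}
If $\lambda_1\leq\lambda_2\leq\lambda_3\leq\lambda_4$ are the four numbers $\alpha(\chi_i)+\beta(\psi_k)$, then the solutions of \eqref{eq-quartic} form the set $[\lambda_1,\lambda_2]\cup[\lambda_3,\lambda_4]$. Both intervals have positive length when $\alpha(\chi_1)\neq\alpha(\chi_2)$ and $\beta(\psi_1)\neq\beta(\psi_2)$. It follows that $\Sigma(\alpha,\beta)$ is a finite union of nondegenerate closed intervals whenever neither $\alpha$ nor $\beta$ is a scalar.

\subsection{The upper bound}

The following estimate uses no relation between $A$ and $B$, so it holds in $C^*(A*B)$ as well.

\begin{lemma}\label{lem-upper}
For all self-adjoint $\alpha\in\C[A]$ and $\beta\in\C[B]$, we have $\spec(\alpha+\beta)\subseteq\Sigma(\alpha,\beta)$.
\end{lemma}

\begin{proof}
Let $\lambda\in\R\setminus\Sigma(\alpha,\beta)$. The spectra of $\alpha-\lambda$ and $-\beta$ are the finite sets
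\[
U=\{\alpha(\chi)-\lambda\mid\chi\in\wh A\},\qquad V=\{-\beta(\psi)\mid\psi\in\wh B\}.
\]
All the products in \eqref{eq-quartic} are positive. This means that $U\cap V=\emptyset$ and that, given two points of $V$, either all of $U$ or none of $U$ lies between them.

Suppose that $U$ misses $[\min V,\max V]$, and let $m$ be the midpoint of this interval. Then $\|\beta+m\|<\min_{u\in U}|u-m|$. So $\alpha+\beta-\lambda=(\alpha-\lambda-m)+(\beta+m)$ is invertible, by a Neumann series.

Otherwise $U\subseteq(\min V,\max V)$. In this case $V$ misses $[\min U,\max U]$, because for a point $v\in V$ in that interval, $\min U$ would lie between $\min V$ and $v$ while $\max U$ would not. The same argument applies with the roles of $U$ and $V$ exchanged.
\end{proof}

\subsection{Localization at the end of the spine}

Choose any $\Psi^{(0)},\Psi^{(1)},\ldots\in\wh B^X$. Composing the maps of Lemma \ref{lem-twist}, we obtain unital $*$-homomorphisms
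\[
\pi_n=\rho_{\Psi^{(n-1)}}\circ\cdots\circ\rho_{\Psi^{(0)}}\colon C^*(G)\longrightarrow M_{X^n}\big(C^*(G_n)\big).
\]
For $\chi\in\wh A$ and $\psi\in\wh B$, let $f_{n,\chi,\psi}(y)$ be the value of the character $(\chi,\psi)$ at the $(0^n,0^n)$ entry of $\pi_n(y)$. Each $f_{n,\chi,\psi}$ is a state on $C^*(G)$.

\begin{lemma}\label{lem-local}
For every $y\in C^*(G)$ and every $\psi\in\wh B$,
\[
\lim_{n\to\infty}\ \max_{\chi,\chi'\in\wh A}\big|f_{n,\chi,\psi}(y)-f_{n,\chi',\psi}(y)\big|=0 .
\]
\end{lemma}

\begin{proof}
States have norm one and $\C[G]$ is dense in $C^*(G)$, so we may assume that $y=g\in G$. By \eqref{eq-monomial}, the $(0^n,0^n)$ entry of $\pi_n(g)$ is zero if $g(0^n)\neq0^n$, and is a scalar multiple of $g|_{0^n}$ otherwise.

If $g$ moves some word $0^m$, the entry vanishes for all $n\geq m$. If $g$ fixes all these words, then each $g|_{0^n}$ fixes the letter $0$, so it does not belong to $A\setminus\{1\}$. By Lemma \ref{lem-contract}(i), it belongs to $B$ for all large $n$. In both cases $f_{n,\chi,\psi}(g)$ is independent of $\chi$ for all large $n$.
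\end{proof}

We now have all the ingredients for our main result.

\begin{theorem}\label{thm-main}
Let $G$ be a spinal group of degree $d\geq3$, and let $\alpha$ and $\beta$ satisfy Hypothesis \ref{hyp}. Then the spectrum of $\alpha+\beta$ on $\ell^2(G)$ is $\Sigma(\alpha,\beta)$.
\end{theorem}

\begin{proof}
Since $G$ is amenable, we may compute the spectrum in $C^*(G)$. One inclusion is Lemma \ref{lem-upper}. For the other, let $\lambda$ satisfy \eqref{eq-quartic}, and suppose that $H_0=\alpha+\beta-\lambda$ has an inverse $y\in C^*(G)$.

No character of $G$ vanishes at $H_0$, so the inequality \eqref{eq-quartic} is strict. In particular $\beta(\psi_1)\neq\beta(\psi_2)$. Label these two characters $\psi^-$ and $\psi^+$ so that $c=\beta(\psi^+)-\beta(\psi^-)$ is positive. We regard $H_0$ as a $1\times1$ pencil of level $0$, with $K=\alpha-\lambda$. By \eqref{eq-quartic}, the numbers $H_0(\chi_i,\psi^-)$ and $H_0(\chi_i,\psi^+)$ have opposite signs for exactly one $i\in\{1,2\}$. Hence $H_0$ is mixed. If $d$ is not prime then (H3) holds, and $H_0$ is radial.

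Applying Proposition \ref{prop-step} repeatedly, we find twists $\Psi^{(n)}=(1,\Phi^{(n)})$ such that, for every $n$, the matrix $H_n=\pi_n(H_0)$ is a mixed pencil of level $n$ with base point $0^n$. Its inverse is $\pi_n(y)$. So every $H_n(\chi,\psi)$ is invertible, and the $(0^n,0^n)$ entry of its inverse is $f_{n,\chi,\psi}(y)$. Put
\[
D_n(\chi)=\frac{\det H_n(\chi,\psi^+)}{\det H_n(\chi,\psi^-)} .
\]
By \eqref{eq-det},
\begin{equation}\label{eq-Dn}
D_n(\chi)=1+c\,f_{n,\chi,\psi^-}(y),\qquad D_n(\chi)^{-1}=1-c\,f_{n,\chi,\psi^+}(y).
\end{equation}
The second equality gives $|D_n(\chi)|\geq(1+c\|y\|)^{-1}$. The sign of $D_n(\chi)$ is $(-1)^{j_{H_n}(\chi)}$, and both signs occur because $H_n$ is mixed. By the first equality in \eqref{eq-Dn}, we conclude that
\[
\max_{\chi,\chi'\in\wh A}\big|f_{n,\chi,\psi^-}(y)-f_{n,\chi',\psi^-}(y)\big|\ \geq\ \frac{2}{c\,(1+c\|y\|)}
\]
for all $n$. This contradicts Lemma \ref{lem-local}, so $\lambda\in\spec(\alpha+\beta)$.
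\end{proof}

\subsection{Cayley graphs}

It remains to read off the spectra for the usual generating sets.

\begin{corollary}\label{cor-standard}
Let $G$ be a spinal group of degree $d\geq3$. Assume that $d$ is prime, or that every level has exactly one active letter. Then the Cayley graph of $G$ with respect to $(A\cup B)\setminus\{1\}$ has spectrum
\[
[-2,\,d-2]\ \cup\ [\,|B|-2,\ |B|+d-2\,].
\]
\end{corollary}

\begin{proof}
The adjacency operator is $\alpha+\beta-2$, where $\alpha=d\,p_A$ and $\beta=|B|\,p_B$. These satisfy (H1) or (H3). The values of $\alpha$ are $0$ and $d$, those of $\beta$ are $0$ and $|B|$, and $d\leq|B|$. Hence $\Sigma(\alpha,\beta)=[0,d]\cup[|B|,|B|+d]$, and Theorem \ref{thm-main} applies.
\end{proof}

\begin{corollary}\label{cor-GGS}
Let $G=\langle a,b\rangle$ be a GGS group of odd prime degree $p$.
\begin{enumerate}[(i)]
\item Let $\mu$ be a symmetric probability measure on $\langle a\rangle\cup\langle b\rangle$ whose support generates $G$. Then the spectrum of $\mu$ on $\ell^2(G)$ is a finite union of nondegenerate intervals, and it does not depend on the defining vector of $G$.
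\item The Cayley graph of $G$ with respect to $\{a^{\pm1},b^{\pm1}\}$ has spectrum $[-4\cos(\pi/p),\,4]$.
\end{enumerate}
In particular, the standard Cayley graphs of the Fabrykowski--Gupta group, the Bartholdi--Grigorchuk group and the Gupta--Sidki $3$-group have spectrum $[-2,4]$.
\end{corollary}

\begin{proof}
(i) Write $\mu=\alpha+\beta$, where $\alpha\in\R[A]$ and $\beta\in\R[B]$ are self-adjoint and not scalar. Condition (H2) holds, so the spectrum is $\Sigma(\alpha,\beta)$.

(ii) Take $\alpha=a+a^{-1}$ and $\beta=b+b^{-1}$. Both have largest value $2$ and smallest value $m=-2\cos(\pi/p)$, so $\Sigma(\alpha,\beta)\subseteq[2m,4]$. For characters attaining these extreme values, \eqref{eq-quartic} reads $(\lambda-2m)(\lambda-m-2)^2(\lambda-4)\leq0$. This holds on the whole of $[2m,4]$.
\end{proof}

\begin{remark}
Some restriction on $\beta$ is needed in Theorem \ref{thm-main}. Suppose that the intersection $B'$ of the kernels of the maps $\omega_{0,x}$ is nontrivial. Then $A$ and $B'$ generate a subgroup of the finite group $(B')^X\rtimes A$. Hence $p_A+p_{B'}$ has finite spectrum, whereas $\Sigma(p_A,p_{B'})=[0,2]$.
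\end{remark}

\section{The Hanoi Towers group}\label{sec-Hanoi}

Let now $X=\{0,1,2\}$. The Hanoi Towers group $\mathcal H$ is generated by the three involutions $a_0,a_1,a_2$ of $X^*$ defined by
\[
a_i(iw)=i\,a_i(w),\qquad a_i(jw)=kw\quad\text{whenever }\{i,j,k\}=X .
\]
These automorphisms are bounded and have finitely many distinct sections. Every group generated by such automorphisms is amenable, by a theorem of Bartholdi, Kaimanovich and Nekrashevych \cite{BKN}.

Put $\Delta=a_0+a_1+a_2$ and $f(\lambda)=\lambda^2-\lambda-3$. The polynomial $f$ is the one which describes the Schreier spectrum in \cite{GSun}. We need the following form of that recursion in $C^*(\mathcal H)$, together with a symmetry which the Schreier spectrum does not have.

\begin{lemma}\label{lem-Hanoi}
The set $\spec(\Delta)$ is symmetric about $0$ and contains $0$, $\pm2$ and $\pm3$. If $\lambda\in\R\setminus\spec(\Delta)$, then $f(\lambda)\notin\spec(\Delta)$.
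\end{lemma}

\begin{proof}
The sign of the permutation induced on $X$ is a character $\sigma$ of $\mathcal H$ with $\sigma(a_i)=-1$. The automorphism $g\mapsto\sigma(g)g$ of $C^*(\mathcal H)$ sends $\Delta$ to $-\Delta$, which proves the symmetry.

Let $\rho\colon C^*(\mathcal H)\to M_3(C^*(\mathcal H))$ be the $*$-homomorphism given by $\rho(g)=\sum_xg|_x\,e_{g(x),x}$, and let $v$ be the column $(1,1,1)^{t}$. Then
\[
\rho(\Delta)=vv^*-1+\diag(a_0,a_1,a_2).
\]
Applying the trivial character to the entries gives $vv^*$, whose eigenvalues are $0$ and $3$. Applying $\sigma$ gives $vv^*-2$, which has $-2$ as an eigenvalue. By symmetry, $0,\pm2,\pm3\in\spec(\Delta)$.

Let $\lambda\in\R\setminus\spec(\Delta)$, so that $\lambda^2+2\lambda\neq0$. The matrix $D=\diag(\lambda+1-a_i)_{i\in X}$ has inverse $(\lambda^2+2\lambda)^{-1}\diag(\lambda+1+a_i)_{i\in X}$. Since $\lambda-\rho(\Delta)=D(1-D^{-1}vv^*)$ is invertible, so is
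\[
1-v^*D^{-1}v=1-\frac{3(\lambda+1)+\Delta}{\lambda^2+2\lambda}=\frac{f(\lambda)-\Delta}{\lambda^2+2\lambda}.
\]
Here we have used that $1-YZ$ is invertible if and only if $1-ZY$ is.
\end{proof}

\begin{theorem}\label{thm-Hanoi}
The Cayley graph of $\mathcal H$ with respect to $\{a_0,a_1,a_2\}$ has spectrum $[-3,3]$.
\end{theorem}

\begin{proof}
By amenability, the spectrum in question is $\spec(\Delta)\subseteq[-3,3]$. Suppose that the inclusion is proper, and choose a component $I$ of $[-3,3]\setminus\spec(\Delta)$ of maximal length. By Lemma \ref{lem-Hanoi}, after replacing $I$ by $-I$ if necessary, $I$ is an open interval contained in $(-2,0)$ or in $(2,3)$. The map $f$ sends each of these two intervals monotonically into $[-3,3]$, and $|f'|>1$ on both. So $f(I)$ is an interval in $[-3,3]$ which is longer than $I$. By Lemma \ref{lem-Hanoi} it misses $\spec(\Delta)$, contrary to the choice of $I$.
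\end{proof}

\end{document}
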